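\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper,total={6.6in,9.7in}]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\Z}{\mathscr{Z}_n}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\SM}{SM}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1: #2}.\ }

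\title[The Moduli Space of Superminimal Surfaces]{The Moduli Space of Superminimal Surfaces\\ of Arbitrary Genus in Round Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the higher-genus Bolton--Woodward conjecture with an explicit bound on the degree. Let $n\geq2$ and let $\Sigma$ be any closed Riemann surface of genus $g$. For every $d\geq 2n(2n+1)g+5$ when $g\geq1$, and every $d\geq n(n+1)/2$ when $g=0$, the linearly full branched superminimal immersions $\Sigma\to\s^{2n}$ of degree $d$ form two antipodal copies of an irreducible normal variety of dimension $2d+n^2(1-g)$. In genus zero this variety is smooth. Its general member is unbranched, and for $n\geq3$ the embeddings form a dense open subset. The order $n^2g$ of the bound is optimal.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Superminimal immersions and twistor geometry}
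Throughout, $n\geq2$ and $\Sigma$ is a closed connected Riemann surface of genus $g$, with canonical bundle $K$. Let $(\,\cdot\,,\,\cdot\,)$ be the standard complex bilinear form on $\C^{2n+1}$ and put $G:=\operatorname{SO}(2n+1,\C)$. The \emph{twistor space} $\Z$ is the variety of isotropic $n$-planes $P\subset\C^{2n+1}$. The twistor projection $\pi:\Z\to\s^{2n}$ takes $P$ to the real unit vector orthogonal to $P\oplus\overline P$, with sign fixed by the orientation.

Let $\mathscr S\to\Z$ be the tautological bundle. A holomorphic map $\psi:\Sigma\to\Z$ is \emph{horizontal} if $(dV,V')=0$ for all local holomorphic sections $V,V'$ of $\psi^*\mathscr S$. It is \emph{linearly full} if no nonzero vector lies in all the planes $\psi(x)$. Its \emph{degree} is that of $\psi^*\mathcal O(1)$, where $\mathcal O(1)$ is the ample generator of $\operatorname{Pic}(\Z)$; one has $\det\mathscr S^\vee\cong\mathcal O(2)$. We write $\HH_d^f(\Sigma,\Z)$ for the quasi-projective variety, with its reduced structure, of linearly full horizontal holomorphic maps of degree $d$. The group $G$ acts on it.

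By the twistor correspondence, which originates with Calabi \cite{Calabi}, the maps $\pm\pi\circ\psi$ with $\psi\in\HH_d^f(\Sigma,\Z)$ are exactly the linearly full branched superminimal immersions $\Sigma\to\s^{2n}$ of area $4\pi d$, each obtained once. Their branch points are the zeros of $d\psi$. The space $\SM_d^f(\Sigma,\s^{2n})$ of these parametrized immersions is thus the disjoint union of two copies of $\HH_d^f(\Sigma,\Z)$; see \cite[Sections~1.5 and~4.1]{Caniato}. When $g=0$, it contains every linearly full harmonic map of that area.

\subsection{Earlier work on the moduli space}
In genus zero, Barbosa \cite{Barbosa} showed that the smallest possible degree is $n(n+1)/2$, and that in this degree $\HH_d^f(\cp^1,\Z)$ is the $G$-orbit of the lift of the Bor\r{u}vka sphere. For $n=2$, the irreducible components were described by Loo \cite{Loo} and by Verdier, and Bolton--Woodward \cite{BW06} proved that the linearly full locus is a manifold when $d\leq5$. For general $n$, Bolton--Woodward \cite{BW93} predicted the dimension $2d+n^2$, and Fern\'andez \cite{Fernandez12} proved it.

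In positive genus, existence is due to Bryant \cite{Bryant} for $n=2$ and to Hano \cite{Hano} for all $n$; see also \cite{CFW,Fernandez03}. For $n=2$ and large $d$, Chi--Mo \cite{ChiMo} placed the dimension of each component between $2d-4g+4$ and $2d-g+4$, and conjectured that the linearly full components have the lower value. Chi \cite{Chi} found one such component for every $d=8g+1+3k$, $k\geq0$.

The closest result to ours is due to Caniato \cite{Caniato}. By deforming branched covers of the Bor\r{u}vka sphere, he obtained a family of dimension $2d+n^2(1-g)$ for every $n$ and $\Sigma$, whenever $d$ is a sufficiently large multiple of $n(n+1)/2$. He conjectured that the whole space $\SM_d^f(\Sigma,\s^{2n})$ has this pure dimension for all large $d$ \cite[Conjecture~1.2]{Caniato}. The nullity bounds of Ball--Madnick \cite{BallMadnick} give further evidence for this higher-genus Bolton--Woodward conjecture.

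\subsection{Main results and methods}
Set
\[
d_0(n,0):=\frac{n(n+1)}2,\qquad d_0(n,g):=2n(2n+1)g+5\quad\text{for }g\geq1.
\]

\begin{theorem}\label{thm:main}
Let $n\geq2$, let $\Sigma$ be any closed Riemann surface of genus $g$, and let $d\geq d_0(n,g)$.
\begin{enumerate}[(i)]
\item The variety $\HH_d^f(\Sigma,\Z)$ is nonempty and irreducible, of complex dimension
\[
2d+n^2(1-g).
\]
\item It is a normal local complete intersection. It is smooth if $g=0$. If $g\geq1$, its singular locus has codimension at least $\frac d2-n(2n+1)g$.
\end{enumerate}
In particular, $\SM_d^f(\Sigma,\s^{2n})$ has pure dimension $2d+n^2(1-g)$ and exactly two components, which the antipodal map exchanges.
\end{theorem}

This proves the conjectures of Caniato and of Chi--Mo, with a bound that does not depend on the conformal structure. The families of \cite{Caniato} are, in these degrees, open subsets of the variety above. In genus zero the dimension is Fern\'andez's theorem; the additional assertions are smoothness and irreducibility for all $n$ and $d$.

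Our second result describes the general member. Generic embeddedness is raised as an open question in \cite[Section~1.5]{Caniato}, already for two-spheres.

\begin{theorem}\label{thm:embedded}
Under the assumptions of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}[(i)]
\item The unbranched maps form a dense Zariski-open subset of $\SM_d^f(\Sigma,\s^{2n})$.
\item If $n\geq3$, the embeddings form a dense open subset in the classical topology.
\end{enumerate}
\end{theorem}

Hence, for $n\geq3$, every closed Riemann surface has a linearly full conformal minimal embedding into $\s^{2n}$ of area $4\pi d$ for every $d\geq d_0(n,g)$.

The proof does not start from a special reference curve. In an affine chart of $\Z$, a horizontal curve is an $n$-tuple of meromorphic functions $\alpha_i$ such that every $\alpha_i\,d\alpha_j$ is exact. Descriptions of this kind appear in \cite{CFW,Fernandez03}. In Section~\ref{sec:model} we record the poles of $\alpha$, together with one line in a symplectic plane at each pole, and obtain a model which is proper over the configuration space of the poles. In genus zero it is a variant of the determinantal description in \cite{Fernandez12}.

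The main step is in Section~\ref{sec:kernels}. Wherever the equations of the model fail to be transverse, we produce a symmetric bidifferential $Q$ of rank at most $2n$. Although $Q$ may have poles, its leading coefficient along the diagonal is a \emph{holomorphic} $2j$-differential for some $j\leq n$. Taking such coefficients is the idea behind the higher Petri maps of Arbarello--Cornalba \cite{AC} and the Gaussian maps of Wahl \cite{Wahl}. In genus zero no such $Q$ can exist. In general, for fixed poles, the possible $Q$ form a projective variety whose dimension is bounded independently of $d$. It follows that the non-transverse locus is too small to contain a component. Section~\ref{sec:connected} proves that the model is connected by varying its linear-algebraic data, and Section~\ref{sec:proofs} concludes.

\subsection{Related open problems}
We do not determine the best threshold in positive genus. Proposition~\ref{prop:sharp} shows that the dimension formula fails on hyperelliptic surfaces for all even $d$ with $n(n+1)\leq d<n^2g$. For large $g$, our bound is therefore within a factor of about $4+2/n$ of the optimal one. It is natural to ask whether $d\geq n^2g$ already forces every component to have the expected dimension. We do not address the conjecture on negative curvature in \cite{Caniato}.

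\section{A linear model for horizontal curves}\label{sec:model}
In this section we replace horizontal curves by spaces of meromorphic functions and write down local equations for them. Until Section~\ref{sec:sharp} we assume $d\geq d_0(n,g)$ and write
\[
X:=\HH_d^f(\Sigma,\Z),\qquad N:=n^2g+\frac{n(n+1)}2.
\]
Note that $d\geq N+1$, except when $g=0$ and $d=N$.

\subsection{The big cell}
Choose a basis $e_0,e_1,\dots,e_n,f_1,\dots,f_n$ of $\C^{2n+1}$ whose only nonzero pairings are $(e_0,e_0)=-2$ and $(e_i,f_i)=1$. The planes $P\in\Z$ meeting $\operatorname{span}\{f_1,\dots,f_n\}$ nontrivially form the Schubert divisor $\Theta\in|\mathcal O(1)|$. The determinant of the projection $\mathscr S\to\operatorname{span}\{e_1,\dots,e_n\}$ has divisor $2\Theta$. Each $P\notin\Theta$ has a unique basis
\[
V_i=e_i+\alpha_ie_0+\sum_{j=1}^n(\alpha_i\alpha_j-\tau_{ij})f_j,\qquad \tau_{ij}=-\tau_{ji},
\]
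and $(\alpha,\tau)$ are affine coordinates on $\Z\smallsetminus\Theta$. A holomorphic map $\psi:\Sigma\to\Z$ with image not contained in $\Theta$ is thus the same as a collection of meromorphic functions $\alpha_i,\tau_{ij}$.

\begin{lemma}\label{lem:chart}
Such a map $\psi$ is horizontal if and only if $d\tau_{ij}=\alpha_i\,d\alpha_j-\alpha_j\,d\alpha_i$. In that case,
\begin{equation}\label{eq:dV}
dV_i=\nu\,d\alpha_i,\qquad \nu:=e_0+2\sum_j\alpha_jf_j,
\end{equation}
and the following hold.
\begin{enumerate}[(i)]
\item The map $\psi$ is linearly full if and only if $d\alpha_1,\dots,d\alpha_n$ are linearly independent.
\item The divisor $\psi^*\Theta$ is reduced if and only if all poles of $\alpha$ are simple. It is then the set of these poles.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $(dV_i,V_j)=\alpha_i\,d\alpha_j-\alpha_j\,d\alpha_i-d\tau_{ij}$, which gives the first claim and \eqref{eq:dV}. A vector lying in all the planes is a combination $\sum c_iV_i$ with constant coefficients and zero derivative. So (i) follows from \eqref{eq:dV}.

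The poles of $V_i$ are bounded by $2\psi^*\Theta$, and $\alpha_i^2$ is a component of $V_i$. Hence the poles of $\alpha$ are bounded by $\psi^*\Theta$. Where $\alpha$ is holomorphic, so is $\tau$, and $\psi$ avoids $\Theta$.

Suppose that $\alpha$ has a simple pole at $z=0$, say with $\alpha_1$ singular. The form $\alpha_1\,d\alpha_i$ is exact, so it has no residue. This gives constants $c_i$ with $\alpha_i-c_i\alpha_1=\mathrm{const}+O(z^2)$. By \eqref{eq:dV}, the vectors
\begin{equation}\label{eq:frame}
z^2V_1,\quad V_2-c_2V_1,\quad\dots,\quad V_n-c_nV_1
\end{equation}
are holomorphic. At $z=0$, the first has nonzero $f_1$-component and no $e_1,\dots,e_n$-components, so they form a frame of $\psi^*\mathscr S$. The determinant of their projection is $z^2$. Thus $\psi^*\Theta$ has multiplicity one at this point.
\end{proof}

Let $X^\circ\subset X$ be the open set on which $\psi^*\Theta$ is a reduced divisor. By Kleiman's transversality theorem \cite{Kleiman}, a general $G$-translate of any $\psi\in X$ lies in $X^\circ$, and its divisor $\psi^*\Theta$ avoids any prescribed finite set.

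\subsection{Polar data}
Fix an effective divisor $E$ of degree $0$ or $2$; the second case is needed only for Theorem~\ref{thm:embedded}. Let $\Conf_E$ be the manifold of $d$-tuples $p=(p_1,\dots,p_d)$ of distinct points outside $E$, and write $D=p_1+\dots+p_d$. Put
\[
H_p:=\begin{cases}H^0(\mathcal O(D))/\C&\text{if }E=0,\\ H^0(\mathcal O(D-E))&\text{if }\deg E=2.\end{cases}
\]
By Riemann--Roch, these spaces form a vector bundle of rank $d-g-\frac12\deg E$ over $\Conf_E$.

Let $J_k$ be the space of germs at $p_k$ with at most a simple pole, modulo constants and germs vanishing to second order. In a local coordinate, the class of $a_{-1}z^{-1}+a_0+a_1z+\cdots$ is $(a_{-1},a_1)$. The plane $J_k$ has the symplectic form
\[
\langle\beta,\alpha\rangle_k:=\Res_{p_k}\beta\,d\alpha=b_{-1}a_1-b_1a_{-1},
\]
where the $b_i$ are the Laurent coefficients of $\beta$. Let $J:=\bigoplus_kJ_k$, with form $\langle\,\cdot\,,\,\cdot\,\rangle$. The map $H_p\to J$ is injective, and its image is isotropic by the residue theorem. We regard $H_p$ as a subspace of $J$.

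A tuple $\ell=(\ell_1,\dots,\ell_d)$ of lines $\ell_k\subset J_k$ determines the Lagrangian subspace $\Lambda_\ell:=\bigoplus_k\ell_k$. The pairs $(p,\ell)$ form a manifold $\mathcal P$ of dimension $2d$. For $\alpha,\beta\in H_p\cap\Lambda_\ell$, the form $\beta\,d\alpha$ has no residues.

\begin{definition}
Let $M_E$ be the set of triples $(p,\ell,U)$, where $(p,\ell)\in\mathcal P$ and $U\subset H_p\cap\Lambda_\ell$ is an $n$-dimensional subspace such that $\beta\,d\alpha$ is exact for all $\alpha,\beta\in U$. Write $M:=M_0$. Let $M^\circ\subset M$ be the open set where, for each $k$, some element of $U$ has a pole at $p_k$.
\end{definition}

The equations below show that $M_E$ is a closed analytic subset of a Grassmann bundle over $\mathcal P$. In particular, $M_E\to\Conf_E$ is proper.

\begin{proposition}\label{prop:model}
Let $\widetilde X^\circ\to X^\circ$ be the unramified covering given by ordering the points of $\psi^*\Theta$. The assignment $U=\operatorname{span}\{\alpha_1,\dots,\alpha_n\}$ defines a locally trivial holomorphic fibration $\widetilde X^\circ\to M^\circ$ with fibre $\operatorname{GL}(n,\C)\times\C^{n(n+1)/2}$.
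\end{proposition}
\begin{proof}
By Lemma~\ref{lem:chart}, $U$ has dimension $n$ and the forms $\alpha_i\,d\alpha_j$ are exact. The image of $U$ in $J_k$ is therefore nonzero and isotropic, so it is a line $\ell_k$. This defines a holomorphic map to $M^\circ$.

Conversely, work near a point of $M^\circ$ and fix $x_0\notin D$. A basis of $U$ and the values $\alpha(x_0)$, $\tau(x_0)$ determine $\alpha$ and, by integration, $\tau$. By Lemma~\ref{lem:chart}, the resulting map lies in $X$ and $\psi^*\Theta=D$. The frames $(V_i)$ and \eqref{eq:frame} depend holomorphically on these data, so this construction is a holomorphic inverse.
\end{proof}

\subsection{Local equations and multipliers}\label{sec:equations}
Fix a point of $M_E$ and disjoint coordinate discs around the $p_k$, away from $E$. Choose smooth closed $1$-forms $\theta_1,\dots,\theta_{2g}$ which represent a basis of $H^1(\Sigma,\C)$ and vanish on the discs and near $E$. For meromorphic functions with poles in the discs, define
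\[
\omega_\rho(\beta,\alpha):=\frac1{2\pi i}\int_\Sigma\beta\,\theta_\rho\wedge d\alpha.
\]
By Stokes' theorem, these forms are skew and do not see constants. If $\beta\,d\alpha$ has no residues, we can make it smooth by subtracting exact forms supported in the discs. By Poincar\'e duality, it is then exact if and only if every $\omega_\rho(\beta,\alpha)$ vanishes.

Consider the manifold of all $(p,\ell,U)$ with $U\in\Gr(n,H_p)$. Near our point, choose a basis $\alpha_1,\dots,\alpha_n$ of $U$, generators $v_k=(\lambda_k,\mu_k)$ of $\ell_k$, and vectors $v_k'\in J_k$ with $\langle v_k,v_k'\rangle_k=1$, all varying holomorphically. In $J$ we have
\[
\alpha_i=\sum_k(s_{ik}v_k+t_{ik}v_k'),\qquad t_{ik}=\langle v_k,\alpha_i\rangle_k.
\]
Then $M_E$ is given by
\begin{equation}\label{eq:equations}
t_{ik}=0,\qquad\omega_\rho(\alpha_i,\alpha_j)=0\quad(i<j).
\end{equation}
The matrix $s$ has rank $n$ near our point, and $st^{\mathsf T}$ is symmetric because $H_p$ is isotropic. So \eqref{eq:equations} is the vanishing of a section of a vector bundle of rank $nd-\binom n2+gn(n-1)$. Subtracting this from the ambient dimension $2d+n(\dim H_p-n)$ gives the expected dimension
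\begin{equation}\label{eq:expected}
2d-N-\tfrac n2\deg E.
\end{equation}

We call a zero of this section \emph{obstructed} if the section is not transverse there. Equivalently, there are constants $r_{ik}$ and $A^\rho_{ij}=-A^\rho_{ji}$, which we call a \emph{multiplier}, such that
\[
\Phi:=\sum_{i,k}r_{ik}t_{ik}+\frac12\sum_{i,j}\omega_{ij}(\alpha_i,\alpha_j),\qquad\omega_{ij}:=\sum_\rho A^\rho_{ij}\omega_\rho,
\]
has zero differential, and the multiplier is not trivial. Here \emph{trivial} means that $A=0$ and $r=Cs$ for a skew matrix $C$.

A change of basis of $U$ acts linearly on the equations, so $d\Phi$ vanishes on arbitrary variations of the $\alpha_i$. Put $b_i:=\sum_kr_{ik}v_k\in\Lambda_\ell$. Varying only $\alpha_i$, and then only $\ell_k$, gives
\begin{align}
\langle b_i,\phi\rangle+\sum_j\omega_{ij}(\phi,\alpha_j)&=0\qquad\forall\,\phi\in H_p,\quad\forall\,i,\label{eq:M1}\\
\sum_ir_{ik}s_{ik}&=0\qquad\forall\,k.\label{eq:M2}
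\end{align}

We also need to move the poles. Let $z$ be the coordinate centred at $p_k$. When the pole moves to $z=x_k$, we trivialize $J_k$ using $z-x_k$. We say that a meromorphic form $\xi$ is \emph{adapted} to $\ell_k$ if
\begin{equation}\label{eq:adapted}
\xi=\big(r(-\lambda_kz^{-2}+\mu_k)+2b_2z+O(z^2)\big)\,dz
\end{equation}
for some $r,b_2\in\C$. If $\xi'$ is another such form, with constants $s,a_2$, define a covector on $\mathcal P$ by
\[
\kappa_k(\xi,\xi'):=2\lambda_k(ra_2+sb_2)\,\dot x_k+rs\,\langle\dot v_k,v_k\rangle_k.
\]
It is symmetric and bilinear in $\xi,\xi'$.

\begin{lemma}\label{lem:variation}
\begin{enumerate}[(i)]
\item If $\xi_i,\xi_i'$ are adapted to $\ell_k$ and $\sum_i\kappa_k(\xi_i,\xi_i')=0$, then the quadratic differential $\sum_i\xi_i\xi_i'$ is holomorphic at $p_k$.
\item Let $(p,\ell)$ and $\alpha\in H_p$ depend on a parameter $\varepsilon$, with $\alpha\in\Lambda_\ell$ at $\varepsilon=0$. Let $\phi$ be the derivative of the function $\alpha$ at $\varepsilon=0$. For $\xi$ as in \eqref{eq:adapted},
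\[
r\,\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\langle v_k,\alpha\rangle_k+\Res_{p_k}\phi\,\xi=\kappa_k(\xi,d\alpha).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We omit the index $k$. Part (i) follows from
\[
\xi\xi'=\big(rs(\lambda^2z^{-4}-2\lambda\mu z^{-2})-2\lambda(ra_2+sb_2)z^{-1}+O(1)\big)\,dz^2.
\]
For (ii), write $\alpha=\sum_{i\geq-1}a_i(z-x)^i$, with $(a_{-1},a_1)=s(\lambda,\mu)$ at $\varepsilon=0$. Then
\[
\phi=\dot xa_{-1}z^{-2}+\dot a_{-1}z^{-1}+(\dot a_0-\dot xa_1)+(\dot a_1-2\dot xa_2)z+\cdots,
\]
so $\Res\phi\,\xi=-r(\lambda\dot a_1-\mu\dot a_{-1})+2\lambda(ra_2+sb_2)\dot x$. The derivative of $\langle v,\alpha\rangle$ is $\lambda\dot a_1-\mu\dot a_{-1}+s\langle\dot v,v\rangle$. Multiplying it by $r$ and adding gives the claim.
\end{proof}

\section{Obstructions and symmetric kernels}\label{sec:kernels}
We now bound the dimension of the obstructed locus. We first turn a multiplier into a symmetric bidifferential. We then study such bidifferentials along the diagonal, and finally count parameters.

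\subsection{From multipliers to kernels}
Fix $p\in\Conf_E$ and let $\widetilde\Sigma$ be the universal cover of $\Sigma$. Let $\mathcal V$ be the space of meromorphic $1$-forms $\eta$ on $\widetilde\Sigma$, with poles bounded by the preimage of $2D+E$, such that
\[
\gamma^*\eta-\eta\in dH^0(\mathcal O(D))\qquad\forall\,\gamma\in\pi_1(\Sigma).
\]
It is finite-dimensional, since $\pi_1(\Sigma)$ is finitely generated and the invariant forms lie in $H^0(K(2D+E))$. Let $\mathcal V_\ell\subset\mathcal V$ consist of the forms adapted to $\ell_k$ at every point above $p_k$, for every $k$. We view elements of $\Sym^2\mathcal V$ as symmetric bidifferentials $Q(z,\zeta)$ on $\widetilde\Sigma\times\widetilde\Sigma$.

\begin{definition}\label{def:kernel}
A \emph{kernel} for $(p,\ell)$ is a nonzero $Q\in\Sym^2\mathcal V_\ell$ such that:
\begin{enumerate}[(i)]
\item $Q$ has rank at most $2n$;
\item $Q$ is invariant under the diagonal action of $\pi_1(\Sigma)$;
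\item the restriction of $Q$ to the diagonal belongs to $H^0(K^2(E))$.
\end{enumerate}
\end{definition}

These conditions are closed and algebraic. So the pairs $(\ell,[Q])$, with $Q$ a kernel for $(p,\ell)$, form a projective variety
\[
\mathcal K_p\subset\prod_k\mathbb P(J_k)\times\mathbb P(\Sym^2\mathcal V).
\]

\begin{proposition}\label{prop:kernel}
If $(p,\ell,U)\in M_E$ is obstructed, then there is a kernel for $(p,\ell)$.
\end{proposition}
\begin{proof}
Take a nontrivial multiplier and put $\theta_{ij}:=\sum_\rho A^\rho_{ij}\theta_\rho$.

\step{1}{solving a $\bar\partial$-equation}
Let $\xi_i^0$ be a smooth $(1,0)$-form on $\Sigma\smallsetminus D$, supported in the discs and equal to $r_{ik}\,d(\lambda_kz^{-1}+\mu_kz)$ near $p_k$. The $2$-form $\Omega_i:=d\xi_i^0+\sum_j\theta_{ij}\wedge d\alpha_j$ vanishes near $D+E$. For $\phi\in H^0(\mathcal O(D-E))$, Stokes' theorem and \eqref{eq:M1} give
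\[
\frac1{2\pi i}\int_\Sigma\phi\,\Omega_i=\langle b_i,\phi\rangle+\sum_j\omega_{ij}(\phi,\alpha_j)=0.
\]
By Serre duality, $\Omega_i=-d\chi_i$ for a smooth section $\chi_i$ of $K(E-D)$, which is holomorphic near $D+E$. The form $\xi_i:=\xi_i^0+\chi_i$ is adapted to $\ell_k$ with constant $r_{ik}$, has poles bounded by $2D+E$, and satisfies
\begin{equation}\label{eq:dxi}
d\xi_i=-\sum_j\theta_{ij}\wedge d\alpha_j
\end{equation}
away from them.

\step{2}{moving the poles}
Consider any variation of $(p,\ell,\alpha)$. The derivative $\phi_i$ of $\alpha_i$ lies in $H^0(\mathcal O(2D-E))$. By \eqref{eq:dxi} and Stokes' theorem,
\[
\sum_j\omega_{ij}(\phi_i,\alpha_j)=\sum_k\Res_{p_k}\phi_i\xi_i.
\]
The left-hand side, summed over $i$, is the derivative of the second term of $\Phi$. Lemma~\ref{lem:variation}(ii) therefore gives
\[
0=d\Phi=\sum_k\sum_i\kappa_k(\xi_i,d\alpha_i).
\]
Every tangent vector to $\mathcal P$ arises from such a variation, so each inner sum vanishes. By Lemma~\ref{lem:variation}(i), $\sum_i\xi_i\,d\alpha_i\in H^0(K^2(E))$.

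\step{3}{construction of the kernel}
Choose primitives $h_{ij}=-h_{ji}$ of $\theta_{ij}$ on $\widetilde\Sigma$, and set
\[
\eta_i:=\xi_i+\sum_jh_{ij}\,d\alpha_j,\qquad Q:=\sum_i(\eta_i\otimes d\alpha_i+d\alpha_i\otimes\eta_i).
\]
By \eqref{eq:dxi}, each $\eta_i$ is meromorphic. The matrix $h$ is constant on each lifted disc, and changes by a constant skew matrix under each deck transformation. Hence $\eta_i\in\mathcal V_\ell$, and $Q$ is invariant under the diagonal action. It has rank at most $2n$. Since $h$ is skew, its restriction to the diagonal is $2\sum_i\xi_i\,d\alpha_i$.

Suppose that $Q=0$. Since the $d\alpha_i$ are linearly independent, $\eta_i=\sum_jC_{ij}\,d\alpha_j$ for a constant skew matrix $C$. Then the $\eta_i$ are single-valued, so the $\theta_{ij}$ have no periods and $A=0$. Thus $h$ is constant and $r=(C-h)s$. The multiplier is trivial, a contradiction.
\end{proof}

\subsection{Expansion along the diagonal}
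If a kernel $Q=\widehat Q(z,\zeta)\,dz\,d\zeta$ vanishes to order at least $2j-2$ along the diagonal, set
\[
q_j(Q):=\frac{\widehat Q(z,\zeta)}{(z-\zeta)^{2j-2}}\bigg|_{\zeta=z}dz^{2j}.
\]
This does not depend on the coordinate and is linear in $Q$. By invariance, it is a meromorphic $2j$-differential on $\Sigma$.

Fix a point $\tilde p_k$ above each $p_k$. Let $T(Q)$ be the set of those $p_k$ for which $Q\in\Sym^2\{\eta\in\mathcal V:\eta(\tilde p_k)=0\}$. We regard it also as a reduced divisor. If $p_k\notin T(Q)$, some form in the image of the tensor $Q$ has $r\neq0$ in \eqref{eq:adapted}, so $Q$ determines $\ell_k$.

\begin{lemma}\label{lem:diagonal}
Let $Q$ be a kernel.
\begin{enumerate}[(i)]
\item The order of vanishing of $Q$ along the diagonal is even and at most $2n-2$.
\item If this order is at least $2j-2$, then $q_j(Q)\in H^0\big(K^{2j}(jE-2T(Q))\big)$.
\end{enumerate}
\end{lemma}
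\begin{proof}
\emph{Part (i).} Locally, $\widehat Q=\sum_{a=1}^ry_a(z)y_a(\zeta)$ with $r\leq2n$ and $y_1,\dots,y_r$ linearly independent. If the order were at least $r$, then $\sum_ay_a^{(b)}y_a=0$ for $0\leq b<r$. This is impossible, because the Wronskian of the $y_a$ is not identically zero. So the order is less than $2n$, and it is even by symmetry.

\emph{Part (ii).} At a point of $T(Q)$, the function $\widehat Q$ is holomorphic and divisible by $z\zeta$, so $q_j(Q)$ vanishes to order at least two. For $j=1$, the rest is Definition~\ref{def:kernel}(iii). Let $j\geq2$. The poles of $Q$ at $E$ are bounded by $E$ in each variable, so those of $q_j(Q)$ are bounded by $2E\leq jE$.

It remains to show that $q_j(Q)$ is holomorphic at $p_k$. If $\lambda_k=0$, then $Q$ is holomorphic there. Otherwise, put $c:=\mu_k/\lambda_k$ and $m:=2j-2\geq2$, and write
\[
F:=z^2\zeta^2\widehat Q=(z-\zeta)^m\sum_{a,b\geq0}u_{ab}z^a\zeta^b,\qquad u_{ab}=u_{ba}.
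\]
By \eqref{eq:adapted}, $F(z,\zeta)=F(0,\zeta)(1-cz^2)+O(z^3)$. Put $u_a(\zeta):=\sum_bu_{ab}\zeta^b$ and $m':=m(m+1)/2$. Comparing the coefficients of $z$ and $z^2$ gives
\[
\zeta u_1=mu_0,\qquad\zeta^2u_2=(m'-c\zeta^2)u_0.
\]
The second identity yields
\[
u_{00}=u_{01}=0,\qquad u_{20}=m'u_{02},\qquad u_{21}=m'u_{03},
\]
and the first yields $u_{11}=mu_{02}$ and $u_{12}=mu_{03}$. Since $m'>m>1$, symmetry forces $u_{02}=u_{03}=0$. Hence $u_{ab}=0$ whenever $a+b\leq3$, and
\[
q_j(Q)=z^{-4}\sum_{a,b}u_{ab}z^{a+b}\,dz^{2j}
\]
is holomorphic.
\end{proof}

\begin{proposition}\label{prop:fewkernels}
If $g=0$, then $\mathcal K_p$ is empty. If $g\geq1$, then
\[
\dim\mathcal K_p\leq R-1,\qquad R:=n(n+1)(2g-1)+n.
\]
\end{proposition}
\begin{proof}
Fix $T\subset\{p_1,\dots,p_d\}$. Let $Y_j\subset\mathbb P(\Sym^2\mathcal V)$ be the set of $[Q]$ in the image of $\mathcal K_p$ such that $T(Q)\supset T$ and $Q$ vanishes to order at least $2j-2$ along the diagonal. Each $Y_j$ is projective. By Lemma~\ref{lem:diagonal}, $Y_{n+1}$ is empty, and $Y_{j+1}$ is cut out in $Y_j$ by
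\[
h_j:=h^0\big(K^{2j}(jE-2T)\big)
\]
linear equations, namely $q_j=0$. With the convention $\dim\varnothing=-1$, the projective dimension theorem gives $\dim Y_j\leq\dim Y_{j+1}+h_j$. Thus
\[
\dim Y_1\leq h_1+\dots+h_n-1.
\]
The line bundle defining $h_j$ has degree at most $2j(2g-1)-2|T|$. If $g=0$, all $h_j$ vanish and $Y_1$ is empty.

Let $g\geq1$ and suppose that $Y_1$ is nonempty. Every $h_j$ is at most $2j(2g-1)+1$. Some $h_j$ is nonzero, and that one is at most $2j(2g-1)+1-2|T|$. Summing gives $\dim Y_1+|T|\leq R-1$. Finally, a kernel with $T(Q)=T$ determines all but $|T|$ of the lines $\ell_k$. So the part of $\mathcal K_p$ where $T(Q)=T$ has dimension at most $R-1$.
\end{proof}

\subsection{The dimension of the obstructed locus}
The pair $(p,\ell)$ does not determine $U$, because $H_p\cap\Lambda_\ell$ may have dimension greater than $n$. The additional elements are analogous to the extra eigenfunctions studied in \cite{Kotani}. They also produce additional kernels, and this lets us control them.

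\begin{proposition}\label{prop:obstructed}
If $g=0$, no point of $M_E$ is obstructed. If $g\geq1$, the obstructed locus has dimension at most
\[
2d-N-\Big(\frac d2-n(2n+1)g\Big).
\]
\end{proposition}
\begin{proof}
The first claim follows from Propositions~\ref{prop:kernel} and~\ref{prop:fewkernels}. Let $g\geq1$. For each choice of local equations the obstructed locus is analytic, so it suffices to bound the dimension of a complex submanifold $Z$ contained in it. After passing to an open subset, we may assume that $Z$ submerses onto a submanifold $S\subset\mathcal P$ of dimension $\delta$, and that $W:=H_p\cap\Lambda_\ell$ has constant dimension $w$ along $S$. Then
\begin{equation}\label{eq:dimZ}
\dim Z\leq\delta+n(w-n).
\end{equation}

\step{1}{a conormal map}
At $(p,\ell)\in S$, define a linear map
\[
\kappa:\Sym^2W\to T^*_{(p,\ell)}\mathcal P,\qquad\kappa(\beta\cdot\alpha):=\sum_k\kappa_k(d\beta,d\alpha).
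\]
We claim that its image annihilates $TS$. The spaces $W$ form a vector bundle over $S$, so $\alpha$ extends to a section of $W$ along any arc in $S$. All the $\langle v_k,\alpha\rangle_k$ vanish along this arc. The derivative $\phi$ of $\alpha$ satisfies $\sum_k\Res_{p_k}\phi\,d\beta=0$ by the residue theorem. The claim now follows from Lemma~\ref{lem:variation}(ii). Hence $\kappa$ has rank at most $2d-\delta$.

\step{2}{counting kernels}
The cone of tensors of rank at most $2n$ in $\Sym^2W$ has dimension at least $2nw-n(2n-1)$. Equality holds if $w\geq2n$. If $w<2n$, the cone is all of $\Sym^2W$, whose dimension exceeds this number by $(2n-w)(2n-w-1)/2\geq0$.

Embed $W$ in $\mathcal V_\ell$ by $\alpha\mapsto d\alpha$. By Lemma~\ref{lem:variation}(i), every nonzero element of this cone on which $\kappa$ vanishes is a kernel. Moreover, by Proposition~\ref{prop:kernel}, at least one kernel exists. So for every $(p,\ell)\in S$, the fibre of $\mathcal K_p$ over $\ell$ is nonempty and has dimension at least
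\[
2nw-n(2n-1)-(2d-\delta)-1.
\]
A nonempty fibre of $S\to\Conf_E$ has dimension at least $\delta-d$. Proposition~\ref{prop:fewkernels} therefore gives
\[
(\delta-d)+2nw-n(2n-1)-(2d-\delta)-1\leq R-1,
\]
that is, $2(\delta+nw)\leq3d+R+n(2n-1)$. Inserting this in \eqref{eq:dimZ}, we obtain
\[
\dim Z\leq\frac{3d+n(n+1)(2g-1)}2=2d-N-\Big(\frac d2-n(2n+1)g\Big).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:normal}
If nonempty, $M$ is a normal local complete intersection of pure dimension $2d-N$. It is smooth if $g=0$, and its singular locus has codimension at least $\frac d2-n(2n+1)g$ if $g\geq1$. If $\deg E=2$, then
\[
\dim M_E\leq2d-N-\min\{n,3\}.
\]
\end{corollary}
\begin{proof}
Since $d\geq d_0(n,g)$, the obstructed locus is empty or has dimension at most $2d-N-3$. Away from it, $M_E$ is smooth of dimension \eqref{eq:expected}. This proves the last claim.

For $E=0$, every component of the zero scheme of \eqref{eq:equations} has dimension at least $2d-N$, so none lies in the obstructed locus. This scheme is therefore a local complete intersection which is smooth in codimension one. By Serre's criterion it is reduced and normal.
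\end{proof}

\section{Connectedness of the model}\label{sec:connected}
Let $E=0$ and fix $p$. The fibre $M_p$ of $M$ over $p$ depends only on the isotropic subspace $H_p\subset J$ and on the skew forms $\omega_\rho$. We prove that it is connected by allowing these data to be arbitrary. The final step is the usual combination of Stein factorization with purity of the branch locus.

\begin{proposition}\label{prop:connected}
If $d\geq N+1$, then $M_p$ is nonempty and connected.
\end{proposition}
\begin{proof}
Let $B$ be the variety of tuples $(H,\omega_1,\dots,\omega_{2g})$, where $H\subset J$ is isotropic of dimension $d-g$ and $\omega_\rho\in\wedge^2H^\vee$. It is a vector bundle over an isotropic Grassmannian, so it is smooth and simply connected. Let
\[
\mathcal X:=\big\{(\ell,U,H,\omega):U\in\Gr(n,H\cap\Lambda_\ell),\ \omega_\rho|_U=0\ \forall\,\rho\big\}.
\]
Choosing successively $\ell$, $U\subset\Lambda_\ell$, $H\supset U$ and $\omega$ shows that $\mathcal X$ is smooth and irreducible. The projection $\Pi:\mathcal X\to B$ is proper, and $M_p$ is one of its fibres.

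The equations \eqref{eq:equations} define $\mathcal X$ locally. Where they are transverse in the variables $(\ell,U)$, the map $\Pi$ is a submersion of relative dimension $d-N$. At every other point, and in particular at every critical point of $\Pi$, there is a nontrivial multiplier satisfying \eqref{eq:M1} and \eqref{eq:M2}.

Let $\mathcal X_c\subset\mathcal X$ be the locus where $\dim(H\cap\Lambda_\ell)=n+c$. This is a Schubert condition on the isotropic subspace $H/U$ of $U^\perp/U$, of codimension $cg+c(c+1)/2$. Thus $\mathcal X_0$ is dense, and the other strata have codimension at least two, except for $\mathcal X_1$ when $g=0$. On $\mathcal X_c$, the space $U':=H^\perp\cap\Lambda_\ell$ contains $U$ and has dimension $n+g+c$.

\step{1}{the open stratum}
We show that the points of $\mathcal X_0$ admitting such a multiplier have codimension at least two. We may fix $\ell$, and we identify $\Lambda_\ell$ with $\C^d$ using the $v_k$.

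Choose a basis $\alpha_1,\dots,\alpha_n$ of $U$ and complete it by $u_1,\dots,u_g$ to a basis of $U'$. The functional $\omega_\rho(\,\cdot\,,\alpha_j)$ on $H$ vanishes on $H\cap\Lambda_\ell=U$. It therefore equals $\langle y_{\rho j},\,\cdot\,\rangle$ for some $y_{\rho j}\in\Lambda_\ell$, unique modulo $U'$.

The variety of points of $\mathcal X_0$ over $\ell$, equipped with these choices, has fibres of constant dimension over that part of $\mathcal X_0$. It also maps with fibres of constant dimension onto the open set of those
\[
(\alpha,u,y)\in(\C^d)^{n+g+2gn}
\]
for which $\alpha,u$ are linearly independent. Indeed, $\operatorname{GL}(\Lambda_\ell)\subset\operatorname{Sp}(J)$ acts transitively on the tuples $(\alpha,u)$, and once $H$ and $y$ are given, each $\omega_\rho$ ranges over an affine space modelled on $\wedge^2(H/U)^\vee$. So codimensions can be computed in the space of all $(\alpha,u,y)$.

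Equation \eqref{eq:M1} says that $b_i+\sum_{\rho,j}A^\rho_{ij}y_{\rho j}\in U'$. Hence
\[
b_i=\sum_jC_{ij}\alpha_j+\sum_aC'_{ia}u_a-\sum_{\rho,j}A^\rho_{ij}y_{\rho j}
\]
for some matrices $C,C'$. Taking the $k$-th coordinates of all the vectors $\alpha,u,y$ gives a point of $\C^{n+g+2gn}$, for each $k=1,\dots,d$. Equation \eqref{eq:M2} says that the polynomial
\[
\sum_{i,j}C_{ij}\mathsf x_i\mathsf x_j+\sum_{i,a}C'_{ia}\mathsf x_i\mathsf u_a-\sum_{\rho,i,j}A^\rho_{ij}\mathsf x_i\mathsf y_{\rho j}
\]
vanishes at these $d$ points. It is the zero polynomial exactly when the multiplier is trivial.

Polynomials of this shape form a vector space of dimension
\[
\frac{n(n+1)}2+ng+gn(n-1)=N.
\]
Each nonzero one imposes one condition on each of the $d$ points. The locus in question therefore has codimension at least $d-(N-1)\geq2$. In particular, $\Pi$ is surjective and $\dim\mathcal X=\dim B+d-N$.

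\step{2}{the stratum $\mathcal X_1$ in genus zero}
Here $U'=H\cap\Lambda_\ell$ has dimension $n+1$. The same argument applies with one vector $u_1$ and no $y$, and the space of polynomials has dimension $N+n$. If $d\geq N+n$, the critical points have positive codimension in $\mathcal X_1$, and so codimension at least two in $\mathcal X$.

If $d<N+n$, note that the fibres of $\mathcal X_1\to B$ contain the $n$-dimensional Grassmannians $\Gr(n,U')$. Hence
\[
\dim\Pi(\mathcal X_1)\leq(\dim B+d-N-1)-n\leq\dim B-2.
\]
In all cases, then, no divisor of critical points of $\Pi$ dominates a divisor of $B$.

\step{3}{Stein factorization}
Factor $\Pi$ as $\mathcal X\to B'\to B$, where the first map has connected fibres, the second is finite, and $B'$ is normal and irreducible. Suppose that $B'\to B$ is not \'etale. By the Zariski--Nagata purity theorem \cite[Expos\'e~X, Th\'eor\`eme~3.1]{SGA1}, it is then ramified along a prime divisor $\Delta\subset B'$.

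At a general point of $\Delta$, the variety $B'$ is smooth and the differential of $B'\to B$ is singular. So the preimage of $\Delta$ contains a divisor of $\mathcal X$ which dominates $\Delta$ and consists of critical points of $\Pi$. We have excluded this. Thus $B'\to B$ is \'etale, and it is an isomorphism because $B$ is simply connected. All fibres of $\Pi$ are therefore connected.
\end{proof}

\section{Proof of the main statements}\label{sec:proofs}

\subsection{Dimension and irreducibility}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Translates of $X^\circ$ cover $X$. By Proposition~\ref{prop:model} and Corollary~\ref{cor:normal}, $X$ has the local properties in (ii), and each of its components has dimension
\[
2d-N+n^2+\frac{n(n+1)}2=2d+n^2(1-g).
\]
It remains to show that $X$ is nonempty and irreducible. If $g=0$ and $d=N$, then $X$ is a single $G$-orbit by Barbosa's theorem \cite{Barbosa}.

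Otherwise $d\geq N+1$. The proper map $M\to\Conf_0$ has a connected base, and nonempty connected fibres by Proposition~\ref{prop:connected}. So $M$ is nonempty and connected. Being normal, it is irreducible.

Let $M^k\subset M$ be the closed analytic subset where no element of $U$ has a pole at $p_k$. If $M^\circ$ were empty, irreducibility would give $M=M^k$ for some $k$. Relabelling the poles is an automorphism of $M$, so this would hold for every $k$. That is impossible, since $U$ contains a nonconstant function.

Thus $M^\circ$ is nonempty and irreducible. By Proposition~\ref{prop:model}, so are $\widetilde X^\circ$ and $X^\circ$. Finally, $X$ is the image of $G\times X^\circ$, and is therefore irreducible.
\end{proof}

\subsection{Branch points and double points}
\begin{proof}[Proof of Theorem~\ref{thm:embedded}]
It suffices to consider the maps $\pi\circ\psi$ with $\psi\in X$.

\step{1}{the twistor lift}
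For $\deg E=2$, let $X_E\subset X$ be the closed $G$-invariant subset where $\psi$ is constant on the subscheme $E$. This means $d\psi(x)=0$ if $E=2x$, and $\psi(x)=\psi(y)$ if $E=x+y$ with $x\neq y$.

Each component of $X_E$ is $G$-invariant, so it meets the open set where $\psi^*\Theta$ is reduced and disjoint from $E$. There the functions $\alpha_i$ are constant on $E$, and the associated triple $(p,\ell,U)$ lies in $M_E$. Proposition~\ref{prop:model} and Corollary~\ref{cor:normal} give
\[
\dim X_E\leq\dim X-\min\{n,3\}.
\]
The divisors $2x$ depend on one parameter, so the branched maps form a proper closed subvariety of $X$. This proves (i). All divisors of degree two depend on two parameters. Hence, for $n\geq3$, a general $\psi\in X$ is an injective immersion.

\step{2}{two general planes of the curve are disjoint}
Let $\psi\in X^\circ$, let $y\notin\psi^*\Theta$, and let $z$ be a coordinate centred at $y$. By \eqref{eq:dV}, for $x$ near $y$,
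\[
\big(V_i(x),V_j(y)\big)=2\int_y^x\big(\alpha_j-\alpha_j(y)\big)\,d\alpha_i.
\]
After a constant linear change of the $V_i$ and $\alpha_i$, we have $\alpha_i-\alpha_i(y)=z^{m_i}+\cdots$ with $0<m_1<\dots<m_n$. The determinant of the matrix above then has leading coefficient
\[
\det\Big(\frac{2m_i}{m_i+m_j}\Big)\neq0,
\]
by Cauchy's formula. Therefore $\psi(x)\cap\psi(y)=0$ for $(x,y)$ outside a curve in $\Sigma\times\Sigma$. By $G$-invariance, the same holds for all $\psi\in X$.

\step{3}{projection to the sphere}
Let $n\geq3$ and let $\psi\in X$ be an injective immersion. By Witt's theorem, the sets
\[
O_k:=\{(P,P')\in\Z\times\Z:\dim(P\cap P')=k\}
\]
are $G$-orbits. Let $\Delta_k\subset O_k$ be the subset where $\pi(P)=\pi(P')$.

A twistor fibre is one of the two families of maximal isotropic subspaces of a $2n$-dimensional quadratic space. Hence $\Delta_k$ is empty unless $n-k$ is even. For fixed $P$, the planes $P'$ with $(P,P')\in O_k$ form a variety of complex dimension $k(n-k)+\binom{n-k+1}2$. For even $n-k$, those in the twistor fibre of $P$ form one of dimension $k(n-k)+\binom{n-k}2$. Thus $\Delta_k$ has real codimension $2(n-k)$ in $O_k$.

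Let $S_k$ be the set of pairs $x\neq y$ with $(\psi(x),\psi(y))\in O_k$. By injectivity, $S_n$ is empty. If $n-k\geq4$, then $\dim_{\mathbb R}S_k\leq4<2(n-k)$. If $n-k=2$, then $k\geq1$, and Step~2 gives $\dim_{\mathbb R}S_k\leq2<2(n-k)$.

Since $G$ acts transitively on $O_k$, the semialgebraic set
\[
\big\{(\gamma,x,y)\in G\times S_k:(\gamma\psi(x),\gamma\psi(y))\in\Delta_k\big\}
\]
has real dimension less than that of $G$. So for almost every $\gamma\in G$, the immersion $\pi\circ\gamma\psi$ is injective. Taking $\gamma$ close to the identity and using Step~1, we see that the embeddings are dense. They form an open set because $\Sigma$ is compact.
\end{proof}

\section{A lower bound for the threshold}\label{sec:sharp}
We finish by showing that no bound of smaller order than $n^2g$ can hold for all conformal structures.

\begin{proposition}\label{prop:sharp}
Let $\Sigma$ be hyperelliptic of genus $g$, and let $d$ be even with $n(n+1)\leq d<n^2g$. Then $\SM_d^f(\Sigma,\s^{2n})$ has a component of dimension greater than $2d+n^2(1-g)$.
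\end{proposition}
\begin{proof}
Composition with a double cover $\Sigma\to\cp^1$ defines an injective morphism
\[
\HH_{d/2}^f(\cp^1,\Z)\to\HH_d^f(\Sigma,\Z).
\]
By the genus-zero case of Theorem~\ref{thm:main}, its source is nonempty of dimension $d+n^2$. This exceeds $2d+n^2(1-g)$ precisely when $d<n^2g$.
\end{proof}

\begin{thebibliography}{CFW99}
\bibitem[AC81]{AC} E.~Arbarello and M.~Cornalba, \emph{Su una congettura di Petri}, Comment. Math. Helv. \textbf{56} (1981), 1--38.
\bibitem[BM26]{BallMadnick} G.~Ball and J.~Madnick, \emph{The second variation of $2$-spheres in the $2n$-sphere}, arXiv:2609.17887 (2026).
\bibitem[Bar75]{Barbosa} J.~L.~M.~Barbosa, \emph{On minimal immersions of $S^2$ into $S^{2m}$}, Trans. Amer. Math. Soc. \textbf{210} (1975), 75--106.
\bibitem[BW93]{BW93} J.~Bolton and L.~M.~Woodward, \emph{The space of harmonic maps of $S^2$ into $S^n$}, Geometry and global analysis (Sendai, 1993), Tohoku Univ., 1993, 165--173.
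\bibitem[BW06]{BW06} J.~Bolton and L.~M.~Woodward, \emph{The space of harmonic two-spheres in the unit four-sphere}, Tohoku Math. J. \textbf{58} (2006), 231--236.
\bibitem[Bry82]{Bryant} R.~L.~Bryant, \emph{Conformal and minimal immersions of compact surfaces into the $4$-sphere}, J. Differential Geom. \textbf{17} (1982), 455--473.
\bibitem[Cal67]{Calabi} E.~Calabi, \emph{Minimal immersions of surfaces in Euclidean spheres}, J. Differential Geom. \textbf{1} (1967), 111--125.
\bibitem[Can26]{Caniato} R.~Caniato, \emph{High-dimensional families of minimal surfaces of arbitrary genus in round spheres}, arXiv:2609.09016 (2026).
\bibitem[Chi00]{Chi} Q.-S.~Chi, \emph{The dimension of the moduli space of superminimal surfaces of a fixed degree and conformal structure in the $4$-sphere}, Tohoku Math. J. \textbf{52} (2000), 299--308.
\bibitem[CFW99]{CFW} Q.-S.~Chi, L.~Fern\'andez, and H.~Wu, \emph{Normalized potentials of minimal surfaces in spheres}, Nagoya Math. J. \textbf{156} (1999), 187--214.
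\bibitem[CM96]{ChiMo} Q.-S.~Chi and X.~Mo, \emph{The moduli space of branched superminimal surfaces of a fixed degree, genus and conformal structure in the four-sphere}, Osaka J. Math. \textbf{33} (1996), 669--696.
\bibitem[Fer03]{Fernandez03} L.~Fern\'andez, \emph{On the moduli space of superminimal surfaces in spheres}, Int. J. Math. Math. Sci. \textbf{2003}, no.~44, 2803--2827.
\bibitem[Fer12]{Fernandez12} L.~Fern\'andez, \emph{The dimension and structure of the space of harmonic $2$-spheres in the $m$-sphere}, Ann. of Math. \textbf{175} (2012), 1093--1125.
\bibitem[Gro71]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA~1)}, Lecture Notes in Math. \textbf{224}, Springer, 1971.
\bibitem[Han96]{Hano} J.~Hano, \emph{Conformal immersions of compact Riemann surfaces into the $2n$-sphere $(n\geq2)$}, Nagoya Math. J. \textbf{141} (1996), 79--105.
\bibitem[Kle74]{Kleiman} S.~L.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.
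\bibitem[Kot97]{Kotani} M.~Kotani, \emph{Harmonic $2$-spheres with $r$ pairs of extra eigenfunctions}, Proc. Amer. Math. Soc. \textbf{125} (1997), 2083--2092.
\bibitem[Loo89]{Loo} B.~Loo, \emph{The space of harmonic maps of $S^2$ into $S^4$}, Trans. Amer. Math. Soc. \textbf{313} (1989), 81--102.
\bibitem[Wah90]{Wahl} J.~Wahl, \emph{Gaussian maps on algebraic curves}, J. Differential Geom. \textbf{32} (1990), 77--98.
\end{thebibliography}
\end{document}
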